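\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\title[Pentagon equation and hypergeometric function]
{The pentagon equation and the $\ell$-adic hypergeometric function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ab}[2]{\genfrac{}{}{0pt}{}{#1}{#2}}
\newcommand*{\HG}[3]{{}_{2}F_{1}{\left(\ab{#1}{#2}\middle|{#3}\right)}}
\newcommand*{\HGdag}[3]{{}_{2}F_{1}^\dagger{\left(\ab{#1}{#2}\middle|{#3}\right)}}
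\newcommand*{\GGamma}[3]{\Gamma_{#1}{\left(\ab{#2}{#3}\right)}}

\begin{document}

\begin{abstract}
We give short proofs of Furusho's theorems that the $\ell$-adic
hypergeometric function is well defined and satisfies analogues of the
formulae of Gauss and Euler. The key result expresses a two-by-two matrix
specialization of any associator by its gamma function. We read it off from
one matrix coefficient of the pentagon equation in the infinitesimal Gassner
representation, without double shuffle relations or hexagon equations.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Gauss summed the hypergeometric series at $z=1$ as a quotient of four gamma
values. Ohno and Zagier \cite{OZ} turned this formula into a family of
relations among multiple zeta values. Furusho \cite{F23} extended it to all
associators and used the extension to build a Galois analogue of the
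hypergeometric function. The purpose of this paper is to prove his main
theorems by linear algebra.

His construction has three steps.

(i). Fix an odd prime $\ell$ and an embedding $\bar\Q\subset\C$. The geometric
pro-$\ell$ fundamental group of $\mathbb P^1\setminus\{0,1,\infty\}$ at the
tangential base point $\vec{01}$ is the free pro-$\ell$ group $\hat F_2^\ell$
on the standard loops $x_0,x_1$. Let $\gamma_z$ be a topological path from
$\vec{01}$ to a rational, possibly tangential, base point $z$. Each
$\sigma\in G_\Q=\mathrm{Gal}(\bar\Q/\Q)$ gives a loop
$f_\sigma^z=\gamma_z^{-1}\sigma(\gamma_z)\in\hat F_2^\ell$. It is written
$f_\sigma$ when $\gamma_z$ is the straight path to $\vec{10}$.

(ii). An even unitary associator $\varphi$ over $\Q_\ell$
(Definition \ref{defn:associator}) converts this loop into the group-like series
$$
g_\sigma^z=f_\sigma^z(e^{e_0},\varphi^{-1}e^{e_1}\varphi)
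\in\Q_\ell\langle\langle e_0,e_1\rangle\rangle .
$$

(iii). For variables $a,b,c$ set
$$
p=1-c,\qquad q=a+b+p,\qquad
X=\begin{pmatrix}0&b\\0&p\end{pmatrix},\qquad
Y=\begin{pmatrix}0&0\\a&q\end{pmatrix}.
$$
The \emph{$\ell$-adic hypergeometric function} and its companion
(\cite[Definition 4.2]{F23}) are
\begin{align}
\label{eq:HG}
\HG{a,b}{c}{z}(\sigma)&=[g_\sigma^z(X,-Y)]_{11}\in\Q_\ell[[a,b,p]],\\
\label{eq:HGdag}
\HGdag{a,b}{q}{z}(\sigma)&=(1,\ 0)\ g_\sigma^z(-Y,X)
\begin{pmatrix}1\\-a/q\end{pmatrix}\in q^{-1}\Q_\ell[[a,b,q]].
\end{align}
We use the same letters for the variables and for their values. The four
theorems below are due to Furusho and are numbered as in \cite{F23}.

\begin{thm}\label{thm:fundamental}
(i). The series \eqref{eq:HG} and \eqref{eq:HGdag} do not depend on $\varphi$.

(ii). The series \eqref{eq:HG} converges for $a,b,c-1\in\ell\Z_\ell$, and
\eqref{eq:HGdag} converges for $a,b,q\in\ell\Z_\ell$ with $q\neq0$.
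\end{thm}

For a series $h$ in $e_0,e_1$, let $(h|W)$ be the coefficient of the word $W$,
and put
$$
\Gamma_h(t)=\exp\Bigl\{-\sum_{n\geqslant1}(h|e_0^{n-1}e_1)\frac{(-t)^n}{n}\Bigr\},
\qquad
\Gamma_+(t)=\sqrt{\frac{t}{e^{t/2}-e^{-t/2}}}.
$$
We write $\Gamma_\sigma$ for $\Gamma_h$ with $h=f_\sigma(e^{e_0},e^{e_1})$. For
any subscript $*$ we abbreviate
$\GGamma{*}{s,t}{u,v}=\frac{\Gamma_*(s)\Gamma_*(t)}{\Gamma_*(u)\Gamma_*(v)}$.

\begin{thm}[$\ell$-adic Gauss hypergeometric theorem]\label{thm:Gauss}
For the straight path and every $\sigma\in G_\Q$,
{\small
\begin{align}\label{eq:Gauss}
&\HG{a,b}{c}{\vec{10}}(\sigma)=
\frac{ab}{pq}\left\{\GGamma{+}{-p,-q}{-p-a,-p-b}-\GGamma{+}{p,-q}{-a,-b}\right\}
\GGamma{+}{-p,q}{a,b}\GGamma{\sigma}{-p,q}{a,b}\\ \notag
&+\left\{\frac{ab+pq}{pq}\GGamma{+}{p,q}{p+a,p+b}
-\frac{ab}{pq}\GGamma{+}{-p,q}{a,b}\right\}
\GGamma{+}{-p,-q}{-p-a,-p-b}\GGamma{\sigma}{-p,-q}{-p-a,-p-b}.
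\end{align}}%
This holds as an identity of power series, and also for all values
$a,b,c-1\in\ell\Z_\ell$. Where $pq=0$, the right-hand side means the value of
the power series that it defines.
\end{thm}

In the version of \cite{F23} dated September 1, 2022, the first term is printed
with $\frac{pq}{ab}$ for $\frac{ab}{pq}$ and with a plus sign inside the
braces. That expression has a pole along $ab=0$, even for $\sigma=1$, where the
left-hand side is $1$. The slip lies only in the last expansion:
\eqref{eq:Gauss} is the matrix entry at which the proof in \cite{F23} arrives.

For $a,b,c\in\ell\Z_\ell$ with $c\neq0$, the symbol $\HG{a,b}{c}{z}(\sigma)$
denotes, as in \cite{F23}, the value $\HGdag{a,b}{c}{z}(\sigma)$.

\begin{thm}[$\ell$-adic Euler transformation formula]\label{thm:Euler}
For such $a,b,c$ and all $z$, $\gamma_z$, $\sigma$,
$$
\HG{a,b}{c}{z}(\sigma)=\exp\{(c-a-b)\rho_{1-z}(\sigma)\}\cdot
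\HG{c-a,c-b}{c}{z}(\sigma).
$$
Here $\rho_{1-z}(\sigma)\in\Z_\ell$ is the Kummer cocycle: $\sigma$ multiplies
the root $(1-z)^{1/\ell^n}$, continued along $\gamma_z$ from the value $1$, by
$\zeta_{\ell^n}^{\rho_{1-z}(\sigma)}$, where
$\zeta_{\ell^n}=e^{2\pi\sqrt{-1}/\ell^n}$.
\end{thm}

All three rest on the following key result. The matrices $M_\varphi$ and $M_+$
are made of gamma quotients; see Notation \ref{nota:M}.

\begin{thm}\label{thm:key}
Every associator $(\mu,\varphi)$ over a field of characteristic $0$ satisfies
$\varphi(X,-Y)=M_\varphi$. If $\varphi$ is even and unitary, then
$\Gamma_\varphi=\Gamma_+$, and so $\varphi(X,-Y)=M_+$.
\end{thm}

The only earlier proof that we know is the one in \cite{F23}. It passes from the
pentagon equation to the regularized double shuffle relations by \cite{F11}
(see \cite{Mk} for a recent approach to this step), and from these to the
Ohno-Zagier relation by Li's theorem \cite{L}. The remaining entries are found
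from Oi's expansions \cite{O}, duality, and a quoted reflection formula for
$\Gamma_\varphi$. Euler's formula is obtained by comparing analogues of Kummer's
solutions through Chen's theory of iterated integrals.

We use none of these results. Instead we observe that one matrix coefficient of
the pentagon equation is the identity
$$
F(a,b+b',p)=F(a,b,p)\,F(a,b',p+b)
\qquad\text{for}\quad F=[\varphi(X,-Y)]_{11}.
$$
As $F$ is symmetric in $a$ and $b$, two differentiations show that it is a gamma
quotient. The other entries are given by the same $F$ at shifted arguments, and
the reflection formula comes out as a consequence. Euler's formula reduces to
one conjugation of two-by-two matrices. Apart from textbook facts we quote only
Theorem \ref{thm:Drinfeld}, which supplies an associator and its Galois twists,
as it does in \cite{F23}. It is not used for Theorem \ref{thm:key}.

The method has the following antecedents.
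\begin{itemize}
\item
Ihara \cite{Ih99} deduced from the defining relations of the
Grothendieck-Teichm\"uller group that the two-variable beta function factors
into gamma functions. Enriquez \cite{E} proved the corresponding formula for
associators. These results concern the metabelian quotient of $\varphi$, through
which $\varphi(X,-Y)$ does not factor.
\item
Marin \cite{Ma} evaluated associators in the infinitesimal Burau and
Iwahori-Hecke representations, and found explicit matrix models for even
associators. Terasoma \cite{T} carried hypergeometric identities over to
associators by a cohomological formalism.
\item
The representation we use is classical (\cite{G,K}). For the KZ associator our
functional equation compares the two familiar reductions of Appell's
$F_1(a;b,b';c;1,1)$ to ${}_2F_1$. The shifts of exponents in
\S\ref{sec:key} and \S\ref{sec:Euler} go back to Riemann's treatment of the
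hypergeometric equation.
\end{itemize}

Associators and the representation are recalled in \S\ref{sec:prelim}.
Theorem \ref{thm:key} is proved in \S\ref{sec:key},
Theorems \ref{thm:fundamental} and \ref{thm:Gauss} in \S\ref{sec:Gauss},
and Theorem \ref{thm:Euler} in \S\ref{sec:Euler}.

\section{Associators and the Gassner representation}\label{sec:prelim}

This section fixes our conventions and describes the representation in which the
pentagon equation will be evaluated.

Let $\K$ be a field of characteristic $0$. A series
$g\in\K\langle\langle e_0,e_1\rangle\rangle$ is \emph{group-like} if it is the
exponential of a Lie series, and \emph{commutator group-like} if moreover it has
no linear term. If $C$ commutes with $A$ and $B$, then adding $C$ to $A$ or to
$B$ changes no Lie monomial of degree at least two. Hence, for group-like $g$,
\begin{equation}\label{eq:shift}
g(A+C,B)=e^{(g|e_0)C}g(A,B),\qquad g(A,B+C)=e^{(g|e_1)C}g(A,B).
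\end{equation}

Let $\mathfrak t_4$ be the Lie algebra with generators $t_{ij}=t_{ji}$
($1\leqslant i\neq j\leqslant4$) and relations
$[t_{ij},t_{kl}]=[t_{ij},t_{ik}+t_{jk}]=0$ for distinct indices. For disjoint
nonempty sets $I,J,K\subset\{1,2,3,4\}$ put
$t_{I,J}=\sum_{i\in I,j\in J}t_{ij}$ and
$\varphi_{I,J,K}=\varphi(t_{I,J},t_{J,K})$.

\begin{defn}[cf. \cite{Dr,F10}]\label{defn:associator}
An \emph{associator} is a pair $(\mu,\varphi)$, where $\mu\in\K^\times$ and
$\varphi$ is a commutator group-like series with $(\varphi|e_0e_1)=\mu^2/24$
that satisfies
\begin{gather}
\label{eq:2cycle}
\varphi(e_1,e_0)\varphi(e_0,e_1)=1,\\
\label{eq:pentagon}
\varphi_{1,2,34}\,\varphi_{12,3,4}
=\varphi_{2,3,4}\,\varphi_{1,23,4}\,\varphi_{1,2,3}
\qquad\text{in }\widehat{U\mathfrak t_4}.
\end{gather}
It is \emph{unitary} if $\mu=1$, and \emph{even} if
$\varphi(-e_0,-e_1)=\varphi(e_0,e_1)$.
\end{defn}

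\begin{rem}
In \cite{F23} the two equations are replaced by
$$
\varphi(s_{34},s_{45})\varphi(s_{51},s_{12})\varphi(s_{23},s_{34})
\varphi(s_{45},s_{51})\varphi(s_{12},s_{23})=1,
$$
where the $s_{ij}=s_{ji}$ ($1\leqslant i\neq j\leqslant5$) are subject to
$\sum_{j\neq i}s_{ij}=0$ and to $[s_{ij},s_{kl}]=0$ for distinct indices. We
recall the standard translation, which shows that no generality is lost. The
substitution $s_{i5}\mapsto0$; $s_{12},s_{34}\mapsto e_0$;
$s_{23},s_{14}\mapsto e_1$; $s_{13},s_{24}\mapsto-e_0-e_1$ gives
\eqref{eq:2cycle}. Next let $Z=\sum_{i<j}t_{ij}$, which is central in
$\mathfrak t_4$, and substitute $s_{ij}\mapsto t_{ij}-Z/6$ and
$s_{i5}\mapsto t_{jk}+t_{jl}+t_{kl}-Z/2$ for $\{i,j,k,l\}=\{1,2,3,4\}$. By
\eqref{eq:shift} we may erase $Z$ everywhere, $t_{12}$ in the first factor,
$t_{34}$ in the second and $t_{23}$ in the fourth. By \eqref{eq:2cycle}, what
remains is \eqref{eq:pentagon}.
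\end{rem}

The existence of even rational associators, the map from $G_\Q$ to the
Grothendieck-Teichm\"uller group, and the action of that group on associators
give the following.

\begin{thm}[{\cite[\S\S4--5]{Dr}, \cite{Ih94}}]\label{thm:Drinfeld}
Each $f_\sigma$ lies in the closed commutator subgroup of $\hat F_2^\ell$. There
is an even unitary associator $\varphi$ over $\Q$ such that, for every
$\sigma\in G_\Q$, the series
$\varphi\cdot f_\sigma(e^{e_0},\varphi^{-1}e^{e_1}\varphi)$ is commutator
group-like and satisfies \eqref{eq:pentagon}.
\end{thm}

Let $V$ be the free module over $R=\K[[w_1,\dots,w_4]]$ with basis
$v_1,\dots,v_4$ and dual basis $v_1^*,\dots,v_4^*$. Put
$v_I=\sum_{i\in I}v_i$ and $w_I=\sum_{i\in I}w_i$. The \emph{infinitesimal
Gassner representation} is the action in the next lemma.

\begin{lem}\label{lem:Gassner}
The formula
$t_{ij}v=(v_i^*-v_j^*)(v)\cdot(w_jv_i-w_iv_j)$
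defines an action of $\widehat{U\mathfrak t_4}$ on $V$. For disjoint $I,J,K$,
\begin{equation}\label{eq:blocks}
t_{I,J}\,v_I=-t_{I,J}\,v_J=w_Jv_I-w_Iv_J,\qquad t_{I,J}\,v_K=0.
\end{equation}
\end{lem}

\begin{proof}
Let $i,j,k,l$ be distinct and put $E=\{i,j,k\}$. The product $t_{ij}t_{kl}$ acts
as $0$. The sum $t_{ij}+t_{ik}+t_{jk}$ kills $v_l$ and sends $v_m$ to
$w_Ev_m-w_mv_E$ for $m\in E$. It commutes with $t_{ij}$, because $t_{ij}v_E=0$
and the linear form $v_m\mapsto w_m$ kills the image of $t_{ij}$. So the
relations hold. The action extends to the completion since the matrix entries
are linear in the $w_i$. Summing over $i\in I$ and $j\in J$ gives
\eqref{eq:blocks}.
\end{proof}

\section{Pentagon equation and Ohno-Zagier relation}\label{sec:key}

In this section we prove Theorem \ref{thm:key}. Until further notice, $\varphi$
is any commutator group-like solution of \eqref{eq:pentagon}. Put
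$$
F(a,b,p)=[\varphi(X,-Y)]_{11}\in\K[[a,b,p]].
$$
Conjugation by $\mathrm{diag}(a,b)$ exchanges $a$ and $b$ in the pair $(X,Y)$.
If $a=0$ (resp. $b=0$), both matrices are upper (resp. lower) triangular with
$(1,1)$ entry $0$. Therefore
\begin{equation}\label{eq:sym}
F(a,b,p)=F(b,a,p),\qquad F(0,b,p)=F(a,0,p)=1.
\end{equation}

\begin{prop}\label{prop:cocycle}
We have $F(a,b+b',p)=F(a,b,p)\,F(a,b',p+b)$.
\end{prop}

\begin{proof}
By \eqref{eq:blocks}, the operators $t_{I,J}$ and $t_{J,K}$ preserve the span of
$v_I,v_J,v_K$ and kill $v_I+v_J+v_K$. On the quotient by this vector, in the
basis $(v_K,-v_I)$, their matrices are
$$
\begin{pmatrix}0&-w_I\\0&w_I+w_J\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}w_J+w_K&0\\-w_K&0\end{pmatrix}.
$$
These are $X$ and $q-Y$ at $(a,b,p)=(w_K,-w_I,w_I+w_J)$. By \eqref{eq:shift} the
scalar $q$ can be dropped. So, with $F_{I,J,K}=F(w_K,-w_I,w_I+w_J)$,
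\begin{equation}\label{eq:action}
\varphi_{I,J,K}\,v_K\in F_{I,J,K}\,v_K+Rv_I+Rv_{I\cup J\cup K}.
\end{equation}

Apply both sides of \eqref{eq:pentagon} to $v_4$, and then apply the form
$\xi=v_4^*-v_3^*$. This form kills $v_1$, $v_2$ and $v_3+v_4$.

{\it The left-hand side:}
We have $\xi t_{12}=0$ and $\xi(t_{23}+t_{24})=w_2\xi$, so
$\xi\varphi_{1,2,34}=\varphi(0,w_2)\xi=\xi$. By \eqref{eq:action} the result is
$\xi\varphi_{12,3,4}v_4=F_{12,3,4}$.

{\it The right-hand side:}
The factor $\varphi_{1,2,3}$ fixes $v_4$. By \eqref{eq:action}, the vector
$\varphi_{1,23,4}v_4$ is $F_{1,23,4}v_4$ plus a combination of $v_1$ and
$v_1+v_2+v_3+v_4$. These two vectors are fixed by $\varphi_{2,3,4}$ and killed by
$\xi$. The result is
$F_{1,23,4}\,\xi\varphi_{2,3,4}v_4=F_{1,23,4}F_{2,3,4}$.

Thus $F_{12,3,4}=F_{1,23,4}F_{2,3,4}$. Now put
$(w_1,w_2,w_3,w_4)=(-b,-b',p+b+b',a)$.
\end{proof}

\begin{prop}\label{prop:11}
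We have $F(a,b,p)=\GGamma{\varphi}{-p,-q}{-p-a,-p-b}$.
\end{prop}

\begin{proof}
Put $D=\partial_a\partial_b\log F$. Take the logarithm in
Proposition \ref{prop:cocycle}, apply $\partial_a\partial_{b'}$ and set $b'=0$.
This gives $D(a,b,p)=D(a,0,p+b)$. Since $D$ is symmetric in its first two
arguments,
$$
D(a,b,p)=D(0,a,p+b)=D(0,0,p+a+b).
$$
Let $H\in t^2\K[[t]]$ satisfy $H''(t)=D(0,0,t)$. Then
\begin{equation}\label{eq:logF}
\log F=H(p)+H(p+a+b)-H(p+a)-H(p+b),
\end{equation}
because both sides have the same image under $\partial_a\partial_b$ and, by
\eqref{eq:sym}, both vanish for $a=0$ and for $b=0$.

To find $H$, set $b=-p$ and compute modulo $a^2$. The right-hand side of
\eqref{eq:logF} becomes $-aH'(p)$. On the left, $Y$ is now divisible by $a$ and
the first column of $X$ is zero. So the only nonempty words that contribute to
$F$ are the $e_0^{n-1}e_1$ with $n\geqslant2$, and
$[-X^{n-1}Y]_{11}=ap^{n-1}$. Hence
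$H'(p)=-\sum_n(\varphi|e_0^{n-1}e_1)p^{n-1}$, that is,
$H(t)=\log\Gamma_\varphi(-t)$.
\end{proof}

\begin{nota}\label{nota:M}
As in \cite{F23}, for $*=\varphi$ or $+$ we put $M_*=QC_*P^{-1}$, where
$$
P=\begin{pmatrix}1&1\\0&\frac pb\end{pmatrix},\qquad
Q=\begin{pmatrix}1&0\\-\frac aq&\frac pb\end{pmatrix},
$$
$$
C_*=\begin{pmatrix}
\GGamma{*}{-p,-q}{-p-a,-p-b}&\GGamma{*}{p,-q}{-a,-b}\\[6pt]
\frac{ab}{pq}\GGamma{*}{-p,q}{a,b}&
\frac{ab+pq}{pq}\GGamma{*}{p,q}{p+a,p+b}
\end{pmatrix}.
$$
Note that $ab+pq=(a+p)(b+p)$. Let $\gamma_{ij}$ be the gamma quotient in the
$(i,j)$ entry of $C_\varphi$, without its rational factor.
\end{nota}

\begin{thm}\label{thm:matrix}
Every commutator group-like solution $\varphi$ of \eqref{eq:pentagon} satisfies
$\varphi(X,-Y)=M_\varphi$.
\end{thm}

\begin{proof}
The columns $u_1,u_2$ of $P$ are eigenvectors of $X$ with eigenvalues
$(\lambda_1,\lambda_2)=(0,p)$. The rows $\xi_1=(1,0)$ and
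$\xi_2=(\frac{ab}{pq},\frac bp)$ of $Q^{-1}$ are left eigenvectors of $Y$ with
eigenvalues $(\nu_1,\nu_2)=(0,q)$. The products $\xi_iu_j$ are exactly the
rational factors in $C_\varphi$. So we must show that
\begin{equation}\label{eq:entries}
\xi_i\,\varphi(X,-Y)\,u_j=\gamma_{ij}\,\xi_iu_j .
\end{equation}

Put $A=X-\lambda_j$ and $B=Y-\nu_i$. Then $\varphi(A,-B)=\varphi(X,-Y)$ by
\eqref{eq:shift}. The matrix $Y-X$ has eigenvalues $a,b$, so $B-A$ has the
nonzero eigenvalues $a'=a+\lambda_j-\nu_i$ and $b'=b+\lambda_j-\nu_i$. Over
$\K(a,b,p)$, complete $u_j$ to a basis by a vector $v$ with $\xi_iv=0$. Since
$Au_j=0$ and $\xi_iB=0$, in this basis
$$
A=\begin{pmatrix}0&\beta\\0&p'\end{pmatrix},\qquad
B=\begin{pmatrix}0&0\\\alpha&q'\end{pmatrix}.
$$
Here $p'=\tr A=p-2\lambda_j$, $q'-p'=\tr(B-A)=a'+b'$ and
$\alpha\beta=\det(B-A)=a'b'$. After rescaling $v$ we have $\alpha=a'$ and
$\beta=b'$. Hence the left-hand side of \eqref{eq:entries} is
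$F(a',b',p')\,\xi_iu_j$. For $(i,j)=(1,1),(1,2),(2,1),(2,2)$, the triple
$(a',b',p')$ is
$$
(a,b,p),\quad(a+p,b+p,-p),\quad(a-q,b-q,p),\quad(-b,-a,-p).
$$
In each case Proposition \ref{prop:11} gives $F(a',b',p')=\gamma_{ij}$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{thm:key}.}
The first assertion is contained in Theorem \ref{thm:matrix}. The matrix
$\log\varphi(X,-Y)$ is a sum of commutators, so it has trace $0$. As
$\det P=\det Q$, we get $\det C_\varphi=1$. In terms of the odd series
$$
S(t)=\frac{t}{\Gamma_\varphi(t)\Gamma_\varphi(-t)}=t+\frac{\mu^2}{24}t^3+\cdots,
$$
this equation reads
$$
S(p+a)S(p+b)-S(a)S(b)=S(p)S(p+a+b).
$$
Applying $\partial_a^2\partial_p$ at $a=p=0$ gives
$\frac{\mu^2}{4}S(b)=S''(b)$. Hence $S(t)=(e^{\mu t/2}-e^{-\mu t/2})/\mu$, which
is the reflection formula. If $\varphi$ is even, then so is $\Gamma_\varphi$. If
also $\mu=1$, then $\Gamma_\varphi(t)^2=t/S(t)=\Gamma_+(t)^2$, so
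$\Gamma_\varphi=\Gamma_+$.
\qed

\begin{rem}
We have $X^2=pX$, $Y^2=qY$, $(XY)^2=(ab+pq)XY$ and $[XY]_{11}=ab$. Therefore
$$
F=1+ab\sum_{k,n,s}g_0(k,n,s)\,p^{k-n-s}q^{n-s}(ab+pq)^{s-1},
$$
where $g_0(k,n,s)$ is the sum of $(-1)^n(\varphi|W)$ over the words
$W=e_0^{i_1}e_1^{j_1}\cdots e_0^{i_s}e_1^{j_s}$ with $s\geqslant1$, positive
exponents, length $k$, and $n$ letters $e_1$. Thus Proposition \ref{prop:11} is
the Ohno-Zagier relation for $\varphi$.
\end{rem}

\section{$\ell$-adic Gauss hypergeometric theorem}\label{sec:Gauss}

In this section we settle convergence and deduce
Theorems \ref{thm:fundamental} and \ref{thm:Gauss}.

Let $\A\subset\Q_\ell[[a,b,p]]$ be the ring of power series in
$a/\ell,b/\ell,p/\ell$ whose coefficients lie in $\Z_\ell$ and tend to $0$. One
may equally use the variables $a/\ell,p/\ell,q/\ell$. This ring is
$\ell$-adically complete, and its elements converge for $a,b,p\in\ell\Z_\ell$.
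Let $U$ be the group of matrices in $1+\ell\,\Mat_2(\A)$ with constant term $1$.

An element $f\in\hat F_2^\ell$ has a Magnus expansion, a power series in $x_0-1$
and $x_1-1$ with coefficients in $\Z_\ell$ (\cite[Ch.~I, \S1]{S}), and
$f(\alpha,\beta)$ is obtained by substituting $\alpha,\beta$ for $x_0,x_1$ in it.
By completeness of $\A$,
\begin{equation}\label{eq:Magnus}
f(\alpha,\beta)\in U\qquad\text{for all }\alpha,\beta\in U.
\end{equation}

\begin{lem}\label{lem:integral}
(1). If $t$ is a linear form in $a,b,p$ with integer coefficients, then
$\Gamma_+(t)$ and $\Gamma_\sigma(t)$ lie in $1+\ell\A$.

(2). The matrices $e^X$, $e^{-Y}$ and $M_+$ lie in $U$.
\end{lem}

\begin{proof}
As $\ell$ is odd, $v_\ell(n!)\leqslant(n-1)/2$ for $n\geqslant1$. So
$\ell^n/n!$ and $\ell^{2n}/(2n+1)!$ lie in $\ell\Z_\ell$ and tend to $0$. In
particular $\exp(\ell\A)\subset1+\ell\A$ and $e^X,e^{-Y}\in U$.

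(1). We have $t\in\ell\A$, so
$\Gamma_+(t)^{-2}=\sum_{n\geqslant0}(t/2)^{2n}/(2n+1)!\in1+\ell\A$. The claim
for $\Gamma_+$ follows because $(1+x)^{-1/2}\in\Z_\ell[[x]]$. By the Magnus
expansion, $(f_\sigma(e^{e_0},e^{e_1})|e_0^{n-1}e_1)$ is a $\Z_\ell$-linear
combination of the coefficients of $x^{n-1}$ in the powers $(e^x-1)^k$. Hence it
lies in $\frac1{(n-1)!}\Z_\ell$. So
$\log\Gamma_\sigma(t)=\sum_{n\geqslant1}\kappa_nt^n/n!$ with
$\kappa_n\in\Z_\ell$, and this sum lies in $\ell\A$.

(2). Take an even unitary associator $\varphi$. Then $M_+=\varphi(X,-Y)$ is a
matrix of power series. The spectral projections $\Pi_1=1-Y/q$ and $\Pi_2=Y/q$
have rows proportional to $\xi_1$ and $\xi_2$. Likewise $\Pi'_1=1-X/p$ and
$\Pi'_2=X/p$ have columns proportional to $u_1$ and $u_2$. So
\eqref{eq:entries} says that $\Pi_iM_+\Pi'_j=\gamma_{ij}\Pi_i\Pi'_j$. Summing
over $i,j$ and using (1), we obtain
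$$
pq\,(M_+-1)=\sum_{i,j}(\gamma_{ij}-1)(q\Pi_i)(p\Pi'_j)\in\ell^3\Mat_2(\A).
$$
Division by the monomial $(p/\ell)(q/\ell)$ only shifts coefficients. Hence
$M_+-1\in\ell\,\Mat_2(\A)$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{thm:fundamental}.}
By Theorem \ref{thm:key} and \eqref{eq:2cycle},
$$
g_\sigma^z(X,-Y)=f_\sigma^z(e^X,M_+^{-1}e^{-Y}M_+),\qquad
g_\sigma^z(-Y,X)=f_\sigma^z(e^{-Y},M_+e^XM_+^{-1}).
$$
The right-hand sides do not involve $\varphi$, which proves (i). They lie in $U$
by Lemma \ref{lem:integral} and \eqref{eq:Magnus}, which proves (ii).
\qed

\bigskip
\noindent
{\bf Proof of Theorem \ref{thm:Gauss}.}
Here we follow \cite{F23}. Take $\varphi$ as in Theorem \ref{thm:Drinfeld}, and
put $g=f_\sigma(e^{e_0},\varphi^{-1}e^{e_1}\varphi)$,
$h=f_\sigma(e^{e_0},e^{e_1})$ and $\varphi'=\varphi g$. Let $\mathcal J$ be the
closed ideal generated by $e_1$. Since $\varphi\equiv h\equiv1\bmod\mathcal J$,
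we have $g\equiv h$ and $\varphi'\equiv\varphi+h-1$ modulo $\mathcal J^2$. Hence
$\Gamma_{\varphi'}=\Gamma_\varphi\Gamma_h=\Gamma_+\Gamma_\sigma$.

Theorem \ref{thm:matrix} applies to both $\varphi$ and $\varphi'$, so
$$
g(X,-Y)=M_+^{-1}M_{\varphi'}=P\,C_+^{-1}C_{\varphi'}P^{-1}.
$$
Write $C_+=(c_{ij})$ and recall that $\det C_+=1$. The first row of $PC_+^{-1}$
is $(c_{22}-c_{21},\ c_{11}-c_{12})$. The first column of $C_{\varphi'}P^{-1}$ is
that of $C_{\varphi'}$. Therefore
$$
[g(X,-Y)]_{11}=(c_{11}-c_{12})\,c_{21}\,\GGamma{\sigma}{-p,q}{a,b}
+(c_{22}-c_{21})\,c_{11}\,\GGamma{\sigma}{-p,-q}{-p-a,-p-b},
$$
which is \eqref{eq:Gauss} for power series. The left-hand side and all the gamma
quotients lie in $\A$, so the identity can be evaluated at
$a,b,p\in\ell\Z_\ell$.
\qed

\section{$\ell$-adic Euler transformation formula}\label{sec:Euler}

In this section we show that Euler's formula holds for every group-like series
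$g\in\K\langle\langle e_0,e_1\rangle\rangle$. Take $a,b,q$ as the variables, so
that $p=q-a-b$, and put
$$
F_g^\dagger(a,b;q)=(1,\ 0)\ g(-Y,X)\begin{pmatrix}1\\-a/q\end{pmatrix}
=\tr\bigl((1-Y/q)\,g(-Y,X)\bigr).
$$

\begin{prop}\label{prop:Euler}
We have
$F_g^\dagger(a,b;q)=e^{(q-a-b)(g|e_1)}\,F_g^\dagger(q-a,q-b;q)$.
\end{prop}

\begin{proof}
The substitution $(a,b,q)\mapsto(q-a,q-b,q)$ turns $X$ and $Y$ into the first two
of the matrices
$$
X'=\begin{pmatrix}0&a+p\\0&-p\end{pmatrix},\qquad
Y'=\begin{pmatrix}0&0\\b+p&q\end{pmatrix},\qquad
T=\begin{pmatrix}b&0\\p&a+p\end{pmatrix}.
$$
Multiplying out gives $(X-p)T=TX'$ and $YT=TY'$. So, by \eqref{eq:shift},
$$
(1-Y/q)\,g(-Y,X)=e^{p(g|e_1)}\,T\,(1-Y'/q)\,g(-Y',X')\,T^{-1}.
$$
Take the trace.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{thm:Euler}.}
The coefficient $(g_\sigma^z|e_1)$ is the exponent of $x_1$ in the
abelianization of $f_\sigma^z$. This exponent is $\rho_{1-z}(\sigma)$, by the
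following standard argument. On the fibre over $\vec{01}$ of the covering
$y^{\ell^n}=1-x$, the loop $x_0$ acts trivially and $x_1$ multiplies $y$ by
$\zeta_{\ell^n}$. The rational point $y=1$ of this fibre is carried by
$\gamma_z$ to $(1-z)^{1/\ell^n}$, and by $\sigma(\gamma_z)$ to
$\sigma((1-z)^{1/\ell^n})$. So $f_\sigma^z$ multiplies $y$ by
$\zeta_{\ell^n}^{\rho_{1-z}(\sigma)}$.

Now apply Proposition \ref{prop:Euler} to $g=g_\sigma^z$. By
Theorem \ref{thm:fundamental} (ii), and since $\rho_{1-z}(\sigma)\in\Z_\ell$,
every factor converges for $a,b,q\in\ell\Z_\ell$ with $q\neq0$. Renaming $q$ as
$c$ gives the theorem.
\qed

\end{document}
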